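# A short proof of Klopp's oracle inequalities for rank penalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Klopp's main theorem on the rank-penalized estimator in trace regression. We compare the estimator with the whole line joining it to the oracle. The rank of the estimator then cancels, and both oracle inequalities follow from one quadratic inequality. The proof has no case distinction and does not use the rank bound to control the error. It also gives a stronger theorem, and the same computation proves the version in expectation.

## 1. Setting and previous results

We observe independent pairs $(X_i,Y_i)\in\mathbb R^{m_1\times m_2}\times\mathbb R$, $1\le i\le n$, with $\mathbb E(Y_i\mid X_i)=\langle X_i,A_0\rangle$. Here $\langle B,C\rangle=\operatorname{tr}(B^TC)$. Put

$$
\|B\|^2=\frac1n\sum_{i=1}^n\mathbb E\langle B,X_i\rangle^2,\qquad
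M=\frac1n\sum_{i=1}^n\bigl(Y_iX_i-\mathbb E(Y_iX_i)\bigr),\qquad
\Delta=\|M\|_{\rm op}.
$$

As in [5], we assume that for some $\mu>0$ the Frobenius norm satisfies

$$
\|B\|_F\le\mu\|B\|\quad\text{for all }B. \tag{1}
$$

For $\lambda>0$, let $\hat A$ be any minimizer over $\mathbb R^{m_1\times m_2}$ of

$$
\|B\|^2-\Bigl\langle\frac2n\sum_{i=1}^nY_iX_i,\,B\Bigr\rangle+\lambda\operatorname{rank}B .
$$

We have $\mathbb E(Y_iX_i)=\mathbb E(\langle X_i,A_0\rangle X_i)$. So, up to an additive constant, this criterion equals

$$
F(B)+\lambda\operatorname{rank}B,\qquad\text{where}\quad F(B)=\|B-A_0\|^2-2\langle M,B\rangle. \tag{2}
$$

For a matrix $A$, called the oracle, we write throughout

$$
x=\|\hat A-A_0\|,\qquad y=\|A-A_0\|,\qquad d=\|\hat A-A\|,
$$

$$
k=\operatorname{rank}\hat A,\qquad r=\operatorname{rank}A,\qquad r_0=\operatorname{rank}A_0 .
$$

**Klopp's theorem** ([5], Theorem 2 in the arXiv numbering). *Let $\varrho\ge1$ and $\sqrt\lambda\ge2\varrho\mu\Delta$. Then, for every $A$,*

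$$
k\le\Bigl(1+\frac2{4\varrho^2-1}\Bigr)r_0, \tag{K1}
$$

$$
x\le y+2\sqrt{\lambda\max(r,\,r_0/\varrho^2)}, \tag{K2}
$$

$$
x^2\le\Bigl(1+\frac2{2\varrho^2-1}\Bigr)y^2+2\lambda\Bigl(1+\frac1{2\varrho^2-1}\Bigr)r. \tag{K3}
$$

For multivariate regression, an inequality of type (K3) is due to Bunea, She and Wegkamp [2, Theorem 7]; see also Giraud [4]. The argument of [2] compares $\hat A$ with $A$, bounds the noise by trace duality, and applies the arithmetic–geometric mean inequality. This is the standard textbook scheme for such penalties [8], and it loses a factor larger than one in front of $y$.

The delicate statement is therefore (K2), where that factor is one. The only earlier proof of it that I know is Klopp's. It splits into the cases $r\le k$ and $r\ge k$ and uses (K1) in the first. When equality holds in (1), one can also use an explicit singular value formula for $\hat A$, but that formula does not hold under (1) alone.

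## 2. What is new

Put

$$
\varphi=\frac{1+\sqrt5}2,\qquad\gamma=\max\Bigl(0,\ \frac1{\varrho^2}-\frac12\Bigr).
$$

**Theorem 1.** *Let $\varrho\ge1$ and $\sqrt\lambda\ge2\varrho\mu\Delta$. Then, for every $A$,*

- (i) $\ k\le\dfrac{4\varrho^2+1}{4\varrho^2-1}\,r_0$;
- (ii) $\ x\le y+\varphi\sqrt{\lambda r}$;
- (iii) $\ (1-\gamma)x^2\le(1+\gamma)y^2+2\lambda r$.

This contains Klopp's theorem, under the same hypotheses. Part (i) is (K1). Part (ii) implies (K2) because $\varphi<2$. Finally, $\gamma\le1/(2\varrho^2)$, and (K3) is exactly (iii) with $\gamma$ increased to $1/(2\varrho^2)$.

The main contribution is the proof of (ii) and (iii). Their statements also improve on [5] in two ways. The rank of $A_0$ has disappeared from (ii), which matters when $A_0$ is only approximately of low rank. And (iii) has leading constant one as soon as $\varrho\ge\sqrt2$. The short argument for (i) is essentially Klopp's.

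## 3. Proof of Theorem 1

Put $s=\sqrt{\lambda r}$ and $G=F(\hat A)-F(A)$.

**The noise.** If $B=\sum_j\sigma_ju_jv_j^T$ is a singular value decomposition, then Cauchy–Schwarz and (1) give

$$
\langle M,B\rangle\le\Delta\sum_j\sigma_j\le\mu\Delta\|B\|\sqrt{\operatorname{rank}B}. \tag{3}
$$

Hence

$$
x^2-y^2=G+2\langle M,\hat A-A\rangle\le G+\frac d\varrho\sqrt{\lambda(k+r)}. \tag{4}
$$

**Two comparisons.** Since $\hat A$ minimizes (2), comparison with $A$ gives

$$
G\le\lambda(r-k). \tag{5}
$$

Every matrix $B_t=(1-t)\hat A+tA$, $t\in\mathbb R$, has rank at most $k+r$. Comparison with $B_t$ therefore gives

$$
0\le F(B_t)-F(\hat A)+\lambda r=d^2t^2-(G+d^2)\,t+s^2\qquad\text{for all }t\in\mathbb R.
$$

The discriminant of this polynomial is nonpositive, so

$$
G\le2sd-d^2. \tag{6}
$$

In (4), bound $G$ by the average of (5) and (6), and bound the last term by $\frac12\bigl(d^2/\varrho^2+\lambda(k+r)\bigr)$. The rank $k$ cancels:

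$$
\boxed{\,x^2-y^2\le s^2+sd-\tfrac12(1-\varrho^{-2})\,d^2\,} \tag{7}
$$

**Part (i).** Take $A=A_0$, so that $y=0$ and $d=x$. By (4) and (5),

$$
\lambda(k-r_0)\le\frac x\varrho\sqrt{\lambda(k+r_0)}-x^2\le\frac{\lambda(k+r_0)}{4\varrho^2}.
$$

**Part (ii).** Drop the last term of (7) and use $d\le x+y$. This gives

$$
(x-s/2)^2\le y^2+sy+\tfrac54s^2\le\bigl(y+\sqrt5\,s/2\bigr)^2 .
$$

**Part (iii).** Use $sd\le s^2+d^2/4$ in (7). This gives

$$
x^2-y^2\le2s^2+\gamma d^2/2\le2s^2+\gamma(x^2+y^2).\qquad\blacksquare
$$

## 4. The version in expectation

Suppose that $\lambda$ is deterministic, $\hat A$ is measurable and $\mathbb E\Delta^2<\infty$. Put $m=\min(m_1,m_2)$. Following [5], let

$$
S=\sup_{0\le W\le m}\frac{\mathbb E(\Delta^2W)}{\max(\mathbb EW,1)},
$$

where the supremum is over random variables $W$. In this section only, redefine

$$
x=\bigl(\mathbb E\|\hat A-A_0\|^2\bigr)^{1/2},\qquad d=\bigl(\mathbb E\|\hat A-A\|^2\bigr)^{1/2},
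$$

$$
k=\mathbb E\operatorname{rank}\hat A,\qquad G=\mathbb E\bigl[F(\hat A)-F(A)\bigr].
$$

**Theorem 2.** *Let $\varrho\ge1$ and $\sqrt\lambda\ge2\varrho\mu\sqrt S$. Then*

$$
k\le\max\Bigl(\frac{4\varrho^2+1}{4\varrho^2-1}\,r_0,\ \frac1{4\varrho^2}\Bigr).
$$

*Moreover, for every deterministic $A$, (ii) and (iii) hold with $r$ replaced by $\bar r=\max(r,1/(4\varrho^2))$.*

This implies Theorem 3 of [5]. That theorem consists of the same rank bound, the inequality (K3) with $\max(r,1/2)$ in place of $r$, and

$$
\mathbb E\|\hat A-A_0\|\le y+\tfrac52\sqrt{\lambda\max(\bar r,\,r_0/\varrho^2)}.
$$

*Proof.* Comparison with $A_0$ and (3) give $\|\hat A-A_0\|^2\le2\lambda r_0+4m\mu^2\Delta^2$. Thus all the expectations are finite.

Inequalities (5) and (6) used no hypothesis on $\lambda$. They remain true in the new notation, because $\mathbb E\|\hat A-A\|\le d$. Next apply (3), Cauchy–Schwarz, and the definition of $S$ with $W=\operatorname{rank}(\hat A-A)$:

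$$
x^2-y^2\le G+2\mu d\sqrt{\mathbb E(\Delta^2W)}\le G+\frac d\varrho\sqrt{\lambda\max(k+r,1)}. \tag{8}
$$

If $k+r\ge1$, this is (4), and the computations of Section 3 apply unchanged.

Otherwise $r=0$, and (6) and (8) give

$$
x^2-y^2\le d\sqrt\lambda/\varrho-d^2\le\lambda/(4\varrho^2)=\lambda\bar r .
$$

This implies both error bounds. If this case occurs for $A=A_0$, then (5) and (8) give $\lambda k\le x\sqrt\lambda/\varrho-x^2\le\lambda/(4\varrho^2)$, which completes the rank bound. $\blacksquare$

## 5. Comparison with the earlier proof

The proof in [5] starts from the equivalent of (4) and (5). For a single oracle, these two inequalities cannot give leading constant one. For example, when $\varrho=1$ and $r=0$ they allow

$$
x=5u,\qquad y=3u,\qquad d=8u,\qquad\lambda k=-G=16u^2
$$

with $u$ arbitrarily large. Some further input is needed. In [5] it is the bound on $k$ obtained from the second oracle $A_0$, and this is how $r_0$ enters (K2).

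Here the further input is the discriminant bound (6). It replaces all of the following steps of [5]:

- the distinction between $r\le k$ and $r\ge k$, with a different estimate in each case;
- the use of the rank bound in the error bound;
- the estimates on sums of square roots of ranks;
- the separate derivations of (K2) and (K3), which now both come from (7);
- in expectation, the splitting over the event $\{\operatorname{rank}\hat A\le r\}$ and the optimization over its probability.

**Remark.** If only Klopp's constants are wanted, the case distinction can also be avoided without (6), at the price of using $A_0$ as a second oracle. Inequalities (4) and (5) and the arithmetic–geometric mean inequality give

$$
x^2-y^2\le2\lambda r+\frac{(x+y)^2}{4\varrho^2},
$$

and hence (K3). Put $R=\sqrt{\lambda\max(r,r_0/\varrho^2)}$. Applying the display to the oracle $A_0$ gives $x\le2\varrho R$. If $x-y>2R$, then $2R<x+y\le4\varrho R$. Dividing the display by $x+y$ then gives $x-y\le R+R/\varrho\le2R$, a contradiction. This proves (K2).

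**Related ideas.** Obtaining a term $-d^2$ from optimality is familiar for convex penalties, for example in Koltchinskii, Lounici and Tsybakov [6]. For nonconvex classes, Audibert's star algorithm [1] obtains such a term by a second minimization along segments; see Liang, Rakhlin and Sridharan [7]. Zhang and Zhang [10] use subadditivity of a penalty to perturb a global minimizer.

The observation used here is that the rank-penalized estimator needs no second step. Moving anywhere on the line through $\hat A$ and $A$ raises the penalty by at most $\lambda r$, however large $k$ is.

## 6. Two by-products

Nothing in this section is needed for Theorems 1 and 2.

### 6.1. Leading constant one for the squared error

**Corollary 3.** *Under the hypotheses of Theorem 1, if $\varrho>1$, then for every $A$,*

$$
x^2\le y^2+C(\varrho)\,\lambda r,\qquad C(\varrho)=1+\frac{\varrho^2}{2(\varrho^2-1)} .
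$$

*For $\varrho=1$ no finite constant works. As $\varrho\downarrow1$, the best constant is asymptotically equivalent to $C(\varrho)$.*

*Proof.* The upper bound follows by maximizing (7) over $d$.

For the lower bound, take $m_1=m_2=m\ge2$, $n=m^2$, $\lambda=1$, $0<z<1$ and $L\ge1$. Complete $U=I/\sqrt m$ to a Frobenius-orthonormal basis $U,U_2,\dots,U_n$. Use the deterministic design $X_1=\sqrt n\,U$ and $X_i=\sqrt{nL}\,U_i$ for $i\ge2$. Then

$$
\|B\|^2=\langle B,U\rangle^2+L\sum_{i\ge2}\langle B,U_i\rangle^2,
$$

so (1) holds with $\mu=1$. Let the noise in $Y_1$ be $\pm\sqrt{nm}/(2\varrho)$ with equal probabilities, and let the other observations be noiseless. Then $M=\pm I/(2\varrho)$, so $\sqrt\lambda=2\varrho\mu\Delta$.

Put

$$
b=\sqrt m+z,\qquad A=\frac b{\sqrt m}\,e_1e_1^T,\qquad B(u)=A-uU.
$$

The rank of $B(u)$ is $1$ for $u=0$, $m-1$ for $u=b$, and $m$ otherwise. Take $A_0=B(y)$ with $y=\sqrt m\,(1-1/(2\varrho))$.

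When the noise is negative, the criterion equals $\|B-Z\|^2+\operatorname{rank}B$ up to a constant, where $Z=A_0+M=B(\sqrt m)$. Its value at $B(b)$ is $m-1+z^2<m$. Hence $\hat A$ is singular and $\|\hat A-Z\|^2\le m-1+z^2$.

As $L\to\infty$, the matrices $\hat A$ stay bounded. Each limit point is a singular matrix on the line $B(\mathbb R)$, at Frobenius distance less than $\sqrt m$ from $Z$. The only such matrix is $B(b)$. Therefore

$$
\liminf_{L\to\infty}\,(x^2-y^2)\ge(b-y)^2-y^2=(\sqrt m+z)\bigl(z-(1-\varrho^{-1})\sqrt m\bigr),
$$

while $\lambda r=1$.

For $\varrho=1$ the right side is unbounded in $m$. As $\varrho\downarrow1$, choose $\sqrt m\sim z/(2(\varrho-1))$. The right side is then asymptotic to $z^2/(4(\varrho-1))\sim z^2C(\varrho)$. Finally let $z\uparrow1$. $\blacksquare$

### 6.2. The $\ell_0$ penalty

Once the noise bound (4) is available, Section 3 uses only one property of the rank:

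$$
\operatorname{rank}(aB+bC)\le\operatorname{rank}B+\operatorname{rank}C.
$$

It also allows $\|\cdot\|$ to be any Euclidean seminorm. It therefore applies to the number $|\theta|_0$ of nonzero coordinates of a vector. Below, $|\cdot|$ is the Euclidean norm.

**Corollary 4.** *Let $Y=f+\xi$ with $f\in\mathbb R^n$ and $\xi\sim N(0,\sigma^2I_n)$. Let $X$ be any $n\times p$ matrix, and let $\hat\theta$ minimize $|Y-X\theta|^2+\lambda|\theta|_0$. Suppose that $0<\delta<1$ and $\lambda\ge8\sigma^2\bigl(1+\sqrt{2\log(2p/\delta)}\bigr)^2$. Then, with probability at least $1-\delta$,*

$$
|X\hat\theta-f|^2\le\min_\theta\bigl\{|X\theta-f|^2+2\lambda|\theta|_0\bigr\}.
$$

*Proof.* For a set $J$ of $j\ge1$ columns of $X$, let $P_J$ be the orthogonal projection onto their span. Gaussian concentration gives

$$
\mathbb P\bigl(|P_J\xi|>\sigma(\sqrt j+\sqrt{2u})\bigr)\le e^{-u}.
$$

Take $u=j\log(2p/\delta)$ and sum over $J$. Outside an event of probability at most $\sum_{j\ge1}(\delta/2)^j\le\delta$, we obtain

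$$
2\xi^TX\theta\le2^{-1/2}\,|X\theta|\sqrt{\lambda|\theta|_0}\qquad\text{for all }\theta .
$$

Let $X\theta_0$ be the projection of $f$ onto the range of $X$. Up to a constant, the criterion has the form (2), with $\|\theta\|=|X\theta|$, $A_0=\theta_0$ and $M=X^T\xi$. The last display gives (4) with $\varrho=\sqrt2$, so (iii) holds with $\gamma=0$. Add $|f-X\theta_0|^2$ to both sides. $\blacksquare$

The earlier bounds that I know for $\ell_0$-penalized least squares with arbitrary design have leading constant larger than one; see [8] and [9, Section 4]. Leading constant one was obtained for aggregated estimators in [9] and [3], with a more refined logarithmic factor.
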